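\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Worst-case conditioning of restricted Fourier matrices\\ and the resolution of MUSIC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fourier matrices with $N$ consecutive frequencies whose nodes are at least $\alpha/N$ apart, with at most $\lambda$ nodes in any interval of length $\beta/N$. No decomposition into clumps is assumed. For all $\alpha\le 1$ and $\beta\ge\lambda$ we prove a lower bound for the smallest singular value that does not depend on the number of nodes. Its exponential rate in $\lambda$ is an explicit integral of $\log\tan$. Periodic arrays of equispaced clumps have the same rate, so the rate is optimal throughout this range, and the range of $\beta$ cannot be enlarged. We deduce the exponential rate of the condition number of every contiguous rectangular submatrix of the discrete Fourier matrix, and a stability guarantee for MUSIC.
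\end{abstract}

\section{Introduction}

Consider $S$ point sources with locations $\Omega=\{\omega_j\}_{j=1}^S\subseteq\T=\R/\Z$ and amplitudes $x\in\C^S$. Observing the first $N=M+1$ Fourier coefficients of the measure $\sum_jx_j\delta_{\omega_j}$ in noise $\eta$ produces the data
\[
y=\Phi_Mx+\eta,\qquad
\Phi_M=\Phi_M(\Omega)=\big[e^{-2\pi ik\omega_j}\big]_{0\le k\le M,\ 1\le j\le S}.
\]
The stability of recovering the sources, in particular by the MUSIC algorithm \cite{schmidt}, is governed by
\[
\smin(\Phi_M)=\min_{\|c\|_2=1}\|\Phi_Mc\|_2 .
\]
Suppose that the minimum separation $\Delta$ of $\Omega$ is at least $\alpha/N$. We are interested in the super-resolution regime $\alpha\le1$, where $1/\alpha$ is the super-resolution factor.

Earlier estimates of $\smin(\Phi_M)$ fall into three groups.

(a) When $\Delta>1/N$, one has $\smin^2\ge N-1/\Delta$ \cite{moitra,aubel}.

(b) When $\Omega$ is a union of clumps, each with at most $\lambda$ points and at mutual distance $\beta/N$ or more, $\smin$ scales like $\sqrt N\alpha^{\lambda-1}$. Li and Liao \cite{source,liliao} proved this for $M\ge S^2$ and $\beta\ge20S^{1/2}\lambda^{5/2}\alpha^{-1/2}$. Related bounds are in \cite{bdgy,kunis,bg}. Li \cite{li} reduced the gap to $\beta\ge3\lambda$ at the price of a factor $S^{-1/2}$. Most recently, Chen, Lin and Zhang \cite{clz} obtained $\sqrt N(c\alpha)^{\lambda-1}$ under a local gap condition, with $c$ unspecified. None of these results identifies the best base $c$.

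(c) Exact exponential rates are known in two special cases. Slepian \cite{slepian} treated one equispaced clump with continuous measurements. Shah and Urschel \cite{shah} treated square matrices. They left the rectangular case open, where Barnett \cite{barnett} had given a one-sided estimate.

This paper determines the exponential rate in general. We replace the clumps model by a counting condition in the spirit of Donoho's Rayleigh regularity \cite{donoho}. We show that the worst case of $\smin(\Phi_M)$ is $\sqrt N\,\Theta^\lambda/\alpha$ up to a factor polynomial in $\lambda$ and $\beta/(\beta-\lambda)$, where $\Theta$ is an explicit function of $\alpha$ and $\lambda/\beta$. The two rates in (c) are the endpoints $\lambda/\beta\to0$ and $\lambda/\beta=1$ of this formula.

The proof has two parts. The first bounds $\smin(\Phi_M)$ in terms of a logarithmic potential by a $\bar\partial$ estimate. This approach to interpolation goes back to Berndtsson and Ortega-Cerd\`a \cite{boc}. The estimate is of Ohsawa--Takegoshi type \cite{ot}, and we use the auxiliary functions from the sharp form due to B{\l}ocki \cite{blocki} and Guan and Zhou \cite{gz}. The second part shows that periodic clumps are the worst case for the potential. It adapts Baernstein's star function \cite{baernstein} to sets of bounded local density, by means of a combinatorial splitting lemma. The proofs are in the appendices.

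\section{Smallest singular value of Vandermonde matrices}

Our model restricts only the separation of the points and their number in short intervals.

\begin{assumption}[Regular sets]\label{ass}
Let $\lambda$ be a positive integer, $N=M+1$, $0<\alpha\le1$ and $0<\beta\le N$. A finite nonempty set $\Omega\subseteq\T$ is \emph{regular} with parameters $(M,\lambda,\alpha,\beta)$ if
\begin{enumerate}
\item distinct points of $\Omega+\Z$ are at least $\alpha/N$ apart, and
\item every half-open interval of length $\beta/N$ contains at most $\lambda$ points of $\Omega+\Z$.
\end{enumerate}
\end{assumption}

A union of clumps as in \cite{source} is regular with the same $\alpha$ and $\beta$, where $\lambda$ is the size of its largest clump. An arbitrary set with $\Delta\ge\alpha/N$ is regular with $\lambda=S$ and $\beta=N$. For $\beta\ge\lambda$ we put
\begin{equation}\label{eq:Theta}
r=\frac\lambda\beta,\qquad
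\Theta=\Theta(\alpha,r)=\exp\Big(\frac1{2r}\int_{1-r}^{1+r}\log\tan\frac{\pi\alpha s}{4}\,ds\Big).
\end{equation}

\begin{theorem}\label{thm:lower}
If $\Omega$ is regular with parameters $(M,\lambda,\alpha,\beta)$ and $\beta\ge\lambda$, then
\[
\smin(\Phi_M)\ \ge\ \frac14\sqrt{1+N\Big(\frac1\lambda-\frac1\beta\Big)}\ \frac{\Theta^\lambda}{\alpha}.
\]
\end{theorem}

The base $\Theta$ tends to $\tan(\pi\alpha/4)$ as $r\to0$, and $\Theta(1,r)=1$. Since $\tan u\ge u$ and
\[
\frac1{2r}\int_{1-r}^{1+r}\log s\,ds=-\sum_{k\ge1}\frac{r^{2k}}{2k(2k+1)}\ge-r^2\log\frac e2,
\]
we always have
\[
\Theta\ge\frac{\pi\alpha}4\Big(\frac2e\Big)^{r^2}\ge\frac{\pi\alpha}{2e}.
\]
For example, $\beta\ge2\lambda$ gives
\begin{equation}\label{eq:simple}
\smin(\Phi_M)\ge\frac18\sqrt{\frac N\lambda}\,(0.72\,\alpha)^{\lambda-1}.
\end{equation}
In comparison, \cite[Corollary 1]{li} assumes clumps with $\beta\ge3\lambda$ and $N\ge6S$, and its bound is about $0.17\sqrt{N/S}\,(0.022\,\alpha)^{\lambda-1}$. The base in \cite{bg} is $\alpha/(16e)$, under a gap condition that grows with $S$. We have not optimized the prefactor in Theorem \ref{thm:lower}, so for small $\lambda$ some earlier bounds are numerically better where they apply.

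Letting $N\to\infty$ gives an inequality for continuous measurements. If finitely many real numbers satisfy $\xi_{j+1}-\xi_j\ge\alpha$ and $\xi_{j+\lambda}-\xi_j\ge\beta>\lambda$, then
\[
\int_0^1\Big|\sum_jc_je^{2\pi i\xi_jt}\Big|^2dt\ge\frac1{16}\Big(\frac1\lambda-\frac1\beta\Big)\frac{\Theta^{2\lambda}}{\alpha^2}\sum_j|c_j|^2 .
\]
In this setting the threshold $\beta>\lambda$ is known from the generalized Ingham theorems of \cite{am,bkl}. What is new is the constant. The next theorem shows that $\Theta$ cannot be increased for any value of the parameters.

\begin{theorem}\label{thm:upper}
Let $A$ be a positive integer, $\beta=N/A\ge\lambda$ and $0<\alpha\le1$. The set
\[
\Omega^*=\Big\{\frac aA+\frac{j\alpha}N:\ 0\le a<A,\ 0\le j<\lambda\Big\}
\]
is regular with parameters $(M,\lambda,\alpha,\beta)$, and
\[
\smin(\Phi_M(\Omega^*))\le51\,\lambda\sqrt N\ \frac{\Theta^\lambda}\alpha .
\]
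\end{theorem}

For $\beta>\lambda$, the two bounds differ by a factor of at most $204\,\lambda^{3/2}(1-r)^{-1/2}$, uniformly in $N$, $S$ and $\alpha$. The case of a single clump gives the rate for rectangular Fourier submatrices.

\begin{corollary}\label{cor}
Let $F$ consist of $p$ consecutive rows and $q\le p$ columns of the $n\times n$ discrete Fourier matrix, $n\ge2$. Its condition number satisfies
\[
\log\kappa(F)\le\frac n2\int_{(p-q)/n}^{(p+q)/n}\log\cot\frac{\pi s}4\,ds+O(\log n),
\]
with equality when the columns are also consecutive. The implied constants are absolute.
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:lower} and \ref{thm:upper} with $N=\beta=p$, $\lambda=q$ and $\alpha=p/n$, and note that $1\le\|F\|_2\le\sqrt n$.
\end{proof}

For $p=q$ this is the rate found in \cite{shah}, where the polynomial factor of the square case is also determined.

One might hope to allow smaller $\beta$, or to show that $\Omega^*$ is exactly the worst set. Both hopes fail.

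\begin{proposition}\label{prop:limits}
(a) If $\beta<\lambda$, $\alpha\le\beta/\lambda$ and $N$ is large, some regular set has $\smin(\Phi_M)=0$.

(b) There are numbers $\epsilon_n\to0$ such that, for every $N>2n$, some set of $2n$ points with $\Delta\ge1/N$ has $\smin(\Phi_M)\le\epsilon_n\sqrt N$.
\end{proposition}

The sets in (b) are regular with $\beta=\lambda$ for every $\lambda\le N$ and $\alpha\le1$. Hence, for small $\alpha$, a bound $\smin\ge c(\lambda,\alpha,\beta)\sqrt N$ with $c>0$ holds for all regular sets if and only if $\beta>\lambda$.

The same sets are regular with $\alpha=1$, $\lambda=2n$ and $\beta=N$. For these parameters $\Theta=1$ and $\Phi_M(\Omega^*)$ has orthogonal columns. So $\Omega^*$ is not extremal even up to an absolute constant, and the factor $\lambda^{-1/2}$ in Theorem \ref{thm:lower} cannot be replaced by a constant. We do not determine the best polynomial factors.

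Our method also covers clumps of very different sizes, through a weaker counting condition. Here we do not claim that the base is optimal.

\begin{theorem}\label{thm:local}
Let $0<\alpha\le1$ and $0\le r<1$. Suppose that distinct points of $\Omega+\Z$ are at least $\alpha/N$ apart, and that every interval $I$ contains at most $\lambda+rN|I|$ of them. Then
\[
\smin(\Phi_M)\ge\frac12\sqrt{N(1-r)}\ c_r^\lambda\,\alpha^{\lambda-1},
\qquad c_r=\frac{1-r}2\exp\Big(-\frac{1+r}{1-r}\Big).
\]
\end{theorem}

Suppose that $\Omega$ consists of cyclically ordered clumps of sizes $\lambda_a\le\lambda$, and that the gap after the $a$-th clump is at least $\gamma(\lambda_a+\lambda_{a+1})/(2N)$. Adding up the gaps inside $I$ shows that the counting condition holds with $r=1/\gamma$. Thus every $\gamma>1$ is admissible, while $\gamma=1$ is not, by Proposition \ref{prop:limits}(b). The result of \cite{clz} requires gaps of $(\lambda_a+\lambda_{a+1}+2)/N$, which is more than $\gamma=2$, together with $N\ge4S$ and a restriction on the diameters of the clumps.

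\section{Consequences for the super-resolution limit of MUSIC}

Let $M$ be even, $L=M/2$ and $S\le L$. Write $\mathcal H(y)=[y_{j+k}]_{0\le j,k\le L}$ and $\phi_L(\omega)=[e^{-2\pi ik\omega}]_{k=0}^L$. Let the columns of $\widehat W$ be the left singular vectors of $\mathcal H(y)$ other than the leading $S$. MUSIC estimates $\Omega$ by the $S$ smallest local minima of the noise-space correlation function
\[
\widehat{\mathcal R}(\omega)=\frac{\|\widehat W^*\phi_L(\omega)\|_2}{\|\phi_L(\omega)\|_2}.
\]
The noiseless version $\mathcal R$ of this function vanishes exactly on $\Omega$. Put $x_{\min}=\min_j|x_j|$. We use two known estimates.

\begin{lemma}[{\cite[Proposition 1]{source}, \cite[Theorem 4]{liao}}]\label{lem:music}
If $2\|\mathcal H(\eta)\|_2<x_{\min}\smin^2(\Phi_L)$, then
\[
\|\widehat{\mathcal R}-\mathcal R\|_\infty\le\frac{2\|\mathcal H(\eta)\|_2}{x_{\min}\smin^2(\Phi_L)}.
\]
If $\eta\sim\mathcal N(0,\sigma^2I)$, then for $t>0$,
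\[
\mathbb P\{\|\mathcal H(\eta)\|_2\ge t\}\le(M+2)\exp\Big(-\frac{t^2}{\sigma^2(M+2)}\Big).
\]
\end{lemma}

\begin{theorem}\label{thm:music}
Let $\Omega$ be regular with parameters $(L,\lambda,\alpha,\beta)$, where $\beta>\lambda$. Let $0<\epsilon<1$, $\nu>1$ and $\eta\sim\mathcal N(0,\sigma^2I)$. If
\[
\frac\sigma{x_{\min}}\le\frac{\epsilon}{64}\sqrt{\frac{M+2}{\nu\log(M+2)}}\ \Big(\frac1\lambda-\frac1\beta\Big)\frac{\Theta^{2\lambda}}{\alpha^2},
\]
then $\|\widehat{\mathcal R}-\mathcal R\|_\infty\le\epsilon$ with probability at least $1-(M+2)^{1-\nu}$.
\end{theorem}

\begin{proof}
Regularity gives $S\le(L+1)\lambda/\beta$, so $S\le L$. By Theorem \ref{thm:lower},
\[
\smin^2(\Phi_L)\ge\frac{M+2}{32}\Big(\frac1\lambda-\frac1\beta\Big)\frac{\Theta^{2\lambda}}{\alpha^2}.
\]
Apply Lemma \ref{lem:music} with $t=\sigma\sqrt{\nu(M+2)\log(M+2)}$.
\end{proof}

The admissible noise level scales like $\sqrt{M/\log M}\,\alpha^{2\lambda-2}$, as in \cite[Theorem 3]{source}. However, it no longer decreases with the number of clumps, and $S$ may be any fraction of $L$ below one, instead of at most $\sqrt L$.

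\appendices

\section{From a potential to a lower bound}

In the appendices $z=x+iy$ is a complex variable, and $D$ is the Fourier multiplier on $\R$ with symbol $2\pi|\xi|$. We write $\tilde v$ for the Poisson extension of a bounded function $v$ to both half-planes, so that $\nabla^2\tilde v=-2(Dv)\,\delta_0(y)$.

\begin{lemma}\label{lem:smear}
Let $X\subseteq\T$ be finite, with the points of $X+\Z$ at least $h$ apart, and put
\[
g_X(z)=\sum_{\xi\in X}\Big(\log|\sin\pi(z-\xi)|-\frac1h\int_{-h/2}^{h/2}\log|\sin\pi(z-\xi-s)|\,ds\Big).
\]
Then $g_X\le\log2$ on $\C$, and for each $\xi\in X$,
\[
\log\frac{2e}h\le\lim_{z\to\xi}\big(g_X(z)-\log|z-\xi|\big)\le\log\frac{2\pi}h .
\]
\end{lemma}

\begin{proof}
Let $w(z)=\log|z|-\int_{-1/2}^{1/2}\log|z-s|\,ds$. The product formula for the sine gives
\[
g_X(z)=\sum_{\xi\in X+\Z}w\Big(\frac{z-\xi}h\Big),\qquad \sum_{k\in\Z}w(x-k)=\log|2\sin\pi x|.
\]
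For $|x|\ge1/2$, the function $w(x)=-\int_0^{1/2}\log(1-s^2/x^2)\,ds$ is positive and decreasing in $|x|$. Let $dh$ be the distance from $x\in\R$ to $X+\Z$. Comparing term by term with the lattice sum gives $g_X(x)\le\log(2\sin\pi d)$ if $d\le1/2$, and $g_X(x)\le\log2$ otherwise.

Off the real axis, $g_X$ is harmonic and periodic, and it tends to $0$ as $|y|\to\infty$. So $g_X\le\log2$ everywhere. Letting $d\to0$ gives the upper bound for the limit. The lower bound holds because $w(z)-\log|z|\to\log(2e)$ as $z\to0$ and all other terms are positive at $\xi$.
\end{proof}

Given $\Omega$ with the points of $\Omega+\Z$ at least $h=\alpha/N$ apart, we set
\[
E=\Omega+\Z+[-h/2,h/2],\qquad\rho=h^{-1}\mathbf 1_E .
\]

\begin{proposition}\label{prop:dbar}
Let $0<t\le1$. Suppose that a $1$-periodic function $v$ satisfies $0\le v\le R$ and $Dv\ge\pi(\rho-tN)$ in the sense of distributions. Then
\[
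\smin^2(\Phi_M)\ge\frac{e^2}{\pi^2}\,\frac{N^2}{(N+1)^2}\,\big(1+N(1-t)\big)\,\frac{e^{-2R}}{\alpha^2}.
\]
\end{proposition}

\begin{proof}
We work on the cylinder $\C/\Z$, and double integrals are taken with respect to area.

\emph{Step 1: weights.} Let $g=g_\Omega-\tilde v-\log2$, so that $g\le0$ by Lemma \ref{lem:smear}. Put
\[
P(z)=\prod_j(e^{2\pi iz}-e^{2\pi i\omega_j}),\quad
\vartheta_0=\log|P|^2-2g,\quad
\varphi_0=4\pi\max(Ny,-y),\quad
\tau=\frac{tN}{N+1}.
\]
Then $0<\tau<1$ and
\[
\nabla^2\vartheta_0=(4\pi\rho-4Dv)\,\delta_0(y)\le\tau\nabla^2\varphi_0 .
\]
Let $\vartheta$ and $\varphi$ be the convolutions of $\vartheta_0$ and $\varphi_0$ with a smooth radial probability density supported in $|z|\le\epsilon$. Set $u=\vartheta-\log|P|^2$. The subharmonic function $\log|P|^2$ is at most its own convolution, so $u\ge0$. Moreover $\varphi\ge0$, $\varphi_{z\bar z}\ge0$, and
\begin{equation}\label{eq:curv}
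u_{z\bar z}\le\tau\varphi_{z\bar z}\quad\text{off }\Omega .
\end{equation}
The function $\vartheta_0-2\tilde v$ is continuous and $\tilde v\le R$. Lemma \ref{lem:smear} therefore gives
\begin{equation}\label{eq:kappa}
\liminf_{\epsilon\to0}\kappa_j\ge\frac{e^2}{h^2}e^{-2R},\qquad\text{where }\kappa_j=\lim_{z\to\omega_j}\frac{e^{-u(z)}}{|z-\omega_j|^2}.
\end{equation}
For $|y|>\epsilon$ we have $\varphi=\varphi_0$, and $u=-2g$ is bounded and harmonic. Hence the derivatives of $u$ decay exponentially as $|y|\to\infty$.

\emph{Step 2: a test function.} Fix $c\in\C^S$ and put $d_k=\sum_jc_je^{-2\pi ik\omega_j}$ for $k\in\Z$. For $0\le k\le M$ let
\[
Z_k=\int_\R e^{4\pi ks-\varphi(s)}ds,\qquad b_k(y)=\frac1{Z_k}\int_{-\infty}^ye^{4\pi ks-\varphi(s)}ds,
\]
and define
\[
\psi(z)=\sum_j\frac{c_j}{1-e^{2\pi i(z-\omega_j)}}-\sum_{k=0}^Md_k\,b_k(y)\,e^{2\pi ikz}.
\]
Below, derivatives are taken pointwise off $\Omega$. We have $\psi_{\bar z}=-\frac i2\sum_kd_kb_k'(y)e^{2\pi ikz}$, so by Parseval's identity in $x$,
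\begin{equation}\label{eq:energy}
\iint|\psi_{\bar z}|^2e^\varphi=\frac14\sum_{k=0}^M\frac{|d_k|^2}{Z_k},
\qquad
\lim_{\epsilon\to0}Z_k=\frac1{4\pi(N-k)}+\frac1{4\pi(k+1)}\ge\frac1{\pi(N+1)} .
\end{equation}
The first sum in $\psi$ equals $\sum_{k\ge0}d_ke^{2\pi ikz}$ for $y>0$ and $-\sum_{k<0}d_ke^{2\pi ikz}$ for $y<0$. It follows that $e^{-2\pi iNz}\psi\to d_N$ as $y\to+\infty$ and $e^{2\pi iz}\psi\to-d_{-1}$ as $y\to-\infty$, in both cases with exponentially decaying derivatives. Thus $|\psi|^2e^\varphi$ is bounded for large $|y|$, while its derivatives and $|\psi_{\bar z}|^2e^\varphi$ decay exponentially. Consequently the integrations by parts below have no boundary terms at infinity.

\emph{Step 3: the weighted inequality.} Let $C=1/(1-\tau)$ and, for $u\ge0$,
\[
Y(u)=C-e^{-u},\qquad T(u)=\frac{Cu+e^{-u}-1+(C-1)^2}{Y(u)} .
\]
Since $(TY)'=Y$, we have
\begin{equation}\label{eq:ode}
T'+TY'/Y=1 .
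\end{equation}
Also $T(0)=C-1$, $T'(0)=0$ and $(Y^2T')'=(1+T)Ye^{-u}>0$. Hence $T'\ge0$ and $T\ge C-1$. The last inequality is equivalent to $T\ge\tau(T+1)$.

Now regard $Y$ and $T$ as functions of $z$ through $u$, and set
\[
\chi=\varphi-u-\log Y,\qquad U=|\psi|^2e^\chi,\qquad Q=e^\chi\,\bar\psi\,\psi_{\bar z}.
\]
Both $U$ and $Q$ extend smoothly across $\Omega$, because $P\psi$ and $e^{-u}=|P|^2e^{-\vartheta}$ do. At the nodes,
\begin{equation}\label{eq:U}
U(\omega_j)\ge\frac{\kappa_j|c_j|^2}{4\pi^2C}.
\end{equation}
Direct differentiation gives
\[
U_{z\bar z}=e^\chi\big(|\psi_z+\chi_z\psi|^2-|\psi_{\bar z}|^2\big)+\chi_{z\bar z}U+2\Re Q_z .
\]
Near $\omega_j$, the function $T$ is the sum of a smooth function and $-(C/Y)\log|z-\omega_j|^2$, where $C/Y$ is smooth and equals $1+O(|z-\omega_j|^2)$. So the distributional derivative $\partial\bar\partial T$ is $-\pi\sum_j\delta_{\omega_j}$ plus the integrable function $T_{z\bar z}$. Multiply the last identity by $T$, discard the term $|\psi_z+\chi_z\psi|^2$, and integrate by parts. This gives
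\begin{equation}\label{eq:twist}
\pi\sum_jU(\omega_j)+\iint(T\chi_{z\bar z}-T_{z\bar z})\,U
\le\iint\big(T|\psi_{\bar z}|^2+2T'|u_z||\psi||\psi_{\bar z}|\big)e^\chi .
\end{equation}
By \eqref{eq:ode}, its derivative, and \eqref{eq:curv},
\[
T\chi_{z\bar z}-T_{z\bar z}=T\varphi_{z\bar z}-(T+1)u_{z\bar z}+\frac{T'Y'}Y|u_z|^2\ge\frac{T'Y'}Y|u_z|^2 .
\]
On the right side of \eqref{eq:twist} we use
\[
2|u_z||\psi||\psi_{\bar z}|\le\frac{Y'}Y|u_z|^2|\psi|^2+\frac Y{Y'}|\psi_{\bar z}|^2,
\qquad T+\frac{T'Y}{Y'}=Ye^u .
\]
The terms containing $|u_z|^2$ are integrable and cancel, which leaves
\[
\pi\sum_jU(\omega_j)\le\iint|\psi_{\bar z}|^2e^\varphi .
\]
Insert \eqref{eq:U} and \eqref{eq:energy}, let $\epsilon\to0$, and use \eqref{eq:kappa}. We obtain
\[
\frac{1-\tau}{4\pi}\,\frac{e^2}{h^2}\,e^{-2R}\|c\|_2^2\le\frac{\pi(N+1)}4\|\Phi_Mc\|_2^2,
\]
which is the assertion.
\end{proof}

\section{A rearrangement inequality for regular sets}

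For $0<s\le1$ and $z$ in the strip $0\le x\le1/2$, let
\[
H_s(z)=\frac2\pi\Re\arcsin\frac{\sin\pi z}s .
\]
On the real axis, $H_s(x)=\frac2\pi\arcsin\min(1,s^{-1}\sin\pi x)$. For $0<q\le a\le1$ put $s_0=\sin(\pi q/2)/\sin(\pi a/2)$, so that $H_{s_0}(q/2)=a$. We need three expressions for one quantity:
\begin{equation}\label{eq:J}
J(q,a):=\int_0^{s_0}\big(H_s(q/2)-a\big)\frac{ds}{1-s^2}
=\int_a^1\artanh\frac{\sin(\pi q/2)}{\sin(\pi t/2)}\,dt
=\frac12\int_{a-q}^{a+q}\log\cot\frac{\pi s}4\,ds .
\end{equation}
The first equality is the layer cake formula. For the second, the integrand equals
\[
\tfrac12\log\tan\tfrac\pi4(t+q)-\tfrac12\log\tan\tfrac\pi4(t-q),
\]
and $\log\tan(\pi s/4)$ is odd about $s=1$.

\begin{proposition}\label{prop:star}
Let $0<q\le a\le1$. Let $E\subseteq\R$ be a locally finite union of intervals with $|E\cap[x,x+1]|\le q$ for all $x$. Then every nonnegative $f\in C_c^\infty(\R)$ satisfies
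\[
\int_Ef\le a\int_\R f+\frac{J(q,a)}\pi\int_\R(Df)_+ .
\]
\end{proposition}

Baernstein's method rests on the fact that two translates of a set can be recombined into a larger set and a smaller set. The following lemma does this while respecting a bound on the local density. Fix an integer $n$, and call $n$ consecutive integers a \emph{window}. Let $\mathcal B_k$ be the family of finite sets $B\subseteq\Z$ with at most $k$ elements in each window.

\begin{lemma}\label{lem:split}
If $1\le k<n$ and $B\in\mathcal B_k$, then there are $B^+\in\mathcal B_{k+1}$ and $B^-\in\mathcal B_{k-1}$ with
\[
\mathbf 1_B+\mathbf 1_{B+1}=\mathbf 1_{B^+}+\mathbf 1_{B^-}.
\]
\end{lemma}

\begin{proof}
We may assume that $B=\{b_1<b_2<\cdots\}$ is nonempty. Then $b_{j+k}\ge b_j+n$. A \emph{run} is a maximal set of consecutive integers in $B$, and each run has at most $k$ elements.

Let $j_1=1$. As long as $b_{j_i+k}$ exists, let $b_{j_{i+1}}$ be the first element of the run containing $b_{j_i+k}$. Then $j_i<j_{i+1}\le j_i+k$. Put $z_i=b_{j_i}$ and $Z=\{z_i\}$, and define
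\[
B^-=B\setminus Z,\qquad B^+=(B+1)\cup Z .
\]
Each $z_i$ begins a run, so $Z$ is disjoint from $B+1$ and the identity holds. Any $k$ successive elements of $B$ include some $z_i$, so $B^-\in\mathcal B_{k-1}$.

It remains to show that $B^+-1=B\cup(Z-1)$ has at most $k+1$ elements in any window $\{p,\dots,p+n-1\}$. The run beginning at $z_{i+1}$ extends at least to $z_i+n$. Hence $z_{i+2}>z_i+n$, and the window contains at most two points of $Z-1$. If it contains at most one, we are done.

Suppose that it contains $z_i-1$ and $z_{i+1}-1$. Slide it to the right by $d=z_i-p\ge1$. It gains the $d$ integers $p+n,\dots,z_i+n-1$. All of these lie in the run beginning at $z_{i+1}$, because $z_{i+1}\le p+n$. It loses the integers $p,\dots,z_i-1$, and at most $d-1$ of these lie in $B$, because $z_i-1\notin B$. So the original window contains at most $k-1$ elements of $B$, and at most $k+1$ elements of $B\cup(Z-1)$.
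\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}]
The case $a=1$ is trivial, and $J$ is continuous, so we may assume $q<a<1$. Then $s_0<1$. Put $I=\int f$ and $m=\int(Df)_+$. Below, $C$ denotes constants that depend only on $f$.

\emph{Step 1: a discrete star function.} Let $\epsilon=1/(2n)$. For a finite set $B\subseteq\Z$ and for $0\le k\le n$, define
\[
U_B(x,y)=\int_{(B+[0,1])/n}\tilde f(x+s,y)\,ds+m|y|,
\qquad
W(k\epsilon,y)=\sup_{B\in\mathcal B_k,\ x\in\R}U_B(x,y).
\]
Write
\[
\mathcal LU(x,y)=U(x+\epsilon,y)+U(x-\epsilon,y)+U(x,y+\epsilon)+U(x,y-\epsilon)-4U(x,y).
\]
Convolution with the Poisson kernel contracts $L^1$. Therefore $U_B$ and $\partial_x^2U_B$ are Lipschitz, with constants independent of $B$ and $n$. By the choice of $m$, the jump of $\partial_yU_B$ at $y=0$ is nonnegative. Hence, for each $x$, we have $\partial_y^2U_B\ge-\partial_x^2U_B$ as measures in $y$. Taylor's formula now gives $\mathcal LU_B\ge-C\epsilon^3$.

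If $B\in\mathcal B_k$ and $1\le k<n$, Lemma \ref{lem:split} shows that
\[
U_B(x+\epsilon,y)+U_B(x-\epsilon,y)=U_{B^+}(x-\epsilon,y)+U_{B^-}(x-\epsilon,y)
\le W((k+1)\epsilon,y)+W((k-1)\epsilon,y).
\]
Taking the supremum over $B$ and $x$, we obtain
\begin{equation}\label{eq:sub}
\mathcal LW(k\epsilon,y)\ge-C\epsilon^3\qquad(1\le k<n,\ y\in\R).
\end{equation}
The function $W$ is continuous in $y$. Also
\begin{equation}\label{eq:bdry}
W(x,y)\le\min(I,Cx)+m|y| .
\end{equation}
Indeed, $\tilde f\ge0$ has integral $I$ on every horizontal line, which gives the first bound. For the second, cut the line into unit intervals made of $n$ cells. The domain of integration has measure at most $k/n=2x$ in each of them, and the suprema of $\tilde f(\cdot,y)$ over these intervals add up to at most $\|f\|_1+\|f'\|_1$.

\emph{Step 2: a harmonic majorant.} Let $\Gamma_s$ be the part of the real segment $[0,1/2]$ where $\sin\pi x\ge s$. The function $H_s$ is continuous on the closed strip, is even in $y$, and takes values in $[0,1]$. It equals $0$ on the line $x=0$, and it equals $1$ on $\Gamma_s$ and on the line $x=1/2$. It is harmonic off $\Gamma_s$, and in the open strip
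\[
\nabla^2H_s=-\frac{4\cos\pi x}{\sqrt{\sin^2\pi x-s^2}}\ \mathbf 1_{\Gamma_s}(x)\,\delta_0(y).
\]
Let $\mathcal D$ be the open strip with $\Gamma_{s_0}$ removed, and put
\[
G=\frac1\pi\int_0^{s_0}(H_s-H_{s_0})\frac{ds}{1-s^2}.
\]
This function is bounded and continuous on the closed strip, and it vanishes on $\partial\mathcal D$. Since
\[
\int_0^{\sin\pi x}\frac{\cos\pi x}{\sqrt{\sin^2\pi x-s^2}}\,\frac{ds}{1-s^2}=\frac\pi2,
\]
we have $\nabla^2G=-2\delta_0(y)$ in $\mathcal D$. Therefore
\[
\Psi=I\,H_{s_0}+m\,(G+|y|)
\]
is harmonic in $\mathcal D$. By \eqref{eq:J}, $\Psi(q/2,0)=aI+mJ(q,a)/\pi$.

\emph{Step 3: comparison.} Fix $\gamma>0$ and let $b=1-2x^2+y^2$. On the strip, $b\ge1/2$ and $\mathcal Lb=-2\epsilon^2$. We claim that $W\le\Psi+\gamma b$ for all large $n$.

By \eqref{eq:bdry}, $W-\Psi$ is at most $\min(I,Cx)-IH_{s_0}-mG$. This last function is bounded, continuous, independent of $n$, and nonpositive on $\partial\mathcal D$. So $W-\Psi-\gamma b$ can be positive only in a compact subset of $\mathcal D$ that does not depend on $n$. If it is positive somewhere, it attains its maximum at a point of this compact set. There $\mathcal L\Psi=O(\epsilon^3)$ uniformly, and \eqref{eq:sub} gives
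\[
0\ge\mathcal L(W-\Psi-\gamma b)\ge2\gamma\epsilon^2-O(\epsilon^3).
\]
This is false for large $n$, which proves the claim.

Finally, let $B$ be the set of integers $j$ such that $[j,j+1]/n$ lies in $E$ and meets the support of $f$. Then $B\in\mathcal B_k$ with $k=\lfloor qn\rfloor$, and as $n\to\infty$,
\[
\int_Ef=U_B(0,0)+o(1)\le\Psi(k\epsilon,0)+\gamma+o(1).
\]
Since $k\epsilon\to q/2$ and $\gamma$ is arbitrary, the proof is complete.
\end{proof}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $h$, $E$ and $\rho$ be as in Appendix A, and let $p=\beta/N$. By regularity,
\[
|E\cap[x,x+p)|=\int_{-h/2}^{h/2}\#\big((\Omega+\Z)\cap[x-s,x-s+p)\big)\,ds\le\lambda h=\alpha r\,p .
\]
For $r\le t\le1$ put $R(t)=(\beta/\alpha)J(\alpha r,\alpha t)$. Apply Proposition \ref{prop:star} to $E/p$ with $q=\alpha r$ and $a=\alpha t$. Since $\int(Df)_+$ is invariant under dilations, we get
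\[
\pi\int(\rho-tN)f\le R(t)\int(Df)_+=\max_{0\le v\le R(t)}\int v\,Df
\]
for all nonnegative $f\in C_c^\infty(\R)$.

The set $\{0\le v\le R(t)\}$ is convex and weak-$*$ compact in $L^\infty(\R)$. The expression $\int v\,Df-\pi\int(\rho-tN)f$ is affine in each of $v$ and $f$. It is weak-$*$ continuous in $v$, because $Df\in L^1$. By the minimax theorem \cite{fan}, a single $v$ in this set makes it nonnegative for every $f$. That is, $Dv\ge\pi(\rho-tN)$. The integer translates of $v$ have the same properties. A weak-$*$ limit point of the averages $k^{-1}\sum_{j=1}^kv(\cdot+j)$ is periodic, so Proposition \ref{prop:dbar} applies with $R=R(t)$.

It remains to choose $t$. By \eqref{eq:J} and \eqref{eq:Theta}, $e^{-R(1)}=\Theta^\lambda$. For $t>r$, put $\theta_1=\pi\alpha r/2$ and $\theta_2=\pi\alpha t/2\le\pi/2$. We use $\artanh s\le s/\sqrt{1-s^2}$ and
\[
\sin^2\theta_2-\sin^2\theta_1=\sin(\theta_2+\theta_1)\sin(\theta_2-\theta_1)\ge\sin^2(\theta_2-\theta_1).
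\]
These give
\[
-R'(t)=\beta\artanh\frac{\sin\theta_1}{\sin\theta_2}\le\frac{\beta\sin\theta_1}{\sin(\theta_2-\theta_1)}\le\frac{\pi\lambda}{2(t-r)} .
\]
Take $t=1-(1-r)/(4\lambda)$. If $r=1$, then $R(t)=R(1)$. Otherwise,
\[
R(t)-R(1)\le-\frac{\pi\lambda}2\log\Big(1-\frac1{4\lambda}\Big)\le\frac\pi2\log\frac43 .
\]
Let $k=N(1/\lambda-1/\beta)$. Then $N(1-t)=k/4$ and $0\le k\le N-1$, which implies $N^2(4+k)\ge(N+1)^2(1+k)$. Proposition \ref{prop:dbar} yields
\[
\smin^2(\Phi_M)\ge\frac{e^2}{4\pi^2}\Big(\frac34\Big)^\pi(1+k)\,\frac{\Theta^{2\lambda}}{\alpha^2}.
\]
The numerical factor exceeds $0.075>1/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For every interval $I$, the hypotheses give
\[
\int_I\rho\le\min(|I|/h,\ \lambda+rN|I|)\le rN|I|+\min(|I|/h,\ \lambda).
\]
By the layer cake formula, every nonnegative, even, integrable function $k$ that decreases in $|x|$ satisfies
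\begin{equation}\label{eq:layer}
k*\rho\le rN\int_\R k+\frac1h\int_{-\lambda h/2}^{\lambda h/2}k .
\end{equation}
Put
\[
\ell=\frac{2\lambda}{\pi N(1-r)},\qquad
K(x)=\frac12\log\Big(1+\frac{\ell^2}{x^2}\Big),\qquad
P_\ell(x)=\frac{\ell}{\pi(x^2+\ell^2)},\qquad v=K*\rho .
\]
Then $\int K=\pi\ell$ and $Dv=\pi(\rho-P_\ell*\rho)$. By \eqref{eq:layer}, $P_\ell*\rho\le rN+\lambda/(\pi\ell)=tN$ with $t=(1+r)/2$. Also by \eqref{eq:layer},
\[
0\le v\le\pi rN\ell+\lambda\log\frac{e\sqrt{4\ell^2+\lambda^2h^2}}{\lambda h}
\le\lambda\Big(\frac{2r}{1-r}+\log\frac{2e}{\alpha(1-r)}\Big)=\lambda\log\frac1{c_r\alpha}.
\]
Now apply Proposition \ref{prop:dbar}. We have
\[
\frac{N^2}{(N+1)^2}\Big(1+\frac{N(1-r)}2\Big)\ge\frac38N(1-r),\qquad \frac{3e^2}{8\pi^2}>\frac14,
\]
and the theorem follows.
\end{proof}

\section{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The set $\Omega^*+\Z$ has period $\beta/N$ and $\lambda$ points in each period. Since $\lambda\alpha\le\beta$, it is regular. Put $\theta=\alpha/\beta$ and $q=\lambda\theta\le\alpha$, so that $\Theta^\lambda=e^{-J(q,\alpha)/\theta}$.

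Suppose first that $q>1-\theta$. Then $q>1/2$, and by \eqref{eq:J},
\[
J(q,\alpha)\le J(q,q)=\frac12\int_0^{2-2q}\log\cot\frac{\pi s}4\,ds\le(1-q)\log\frac e{1-q}\le\theta\log\frac e\theta ,
\]
where the last two steps are read as $0\le\theta\log(e/\theta)$ if $q=1$. Since $1/\theta<\lambda+1$, we get $\Theta^\lambda\ge1/(2e\lambda)$, and the trivial bound $\smin\le\sqrt N$ suffices. From now on, $q\le1-\theta$.

\emph{Step 1: reduction to one clump.} Let $K=\lfloor\beta\rfloor$ and $\mathcal J=\{j\in\Z:-\lambda/2<j\le\lambda/2\}$. Apply $\Phi_M(\Omega^*)$ to vectors of the form $c_je^{-2\pi ia/A}$. Only the $K$ rows with $k\equiv-1\pmod A$ survive. After multiplying rows and columns by unimodular factors, this gives
\[
\smin(\Phi_M(\Omega^*))\le\sqrt A\,\smin(V),\qquad V=[e^{-2\pi ikj\theta}]_{0\le k<K,\ j\in\mathcal J}.
\]
The number $\smin(V)$ is at most the distance from the column $j=0$ to the span of the other columns. This distance equals $|F(0)|$ for some $F(z)=\sum_{k=0}^{K-1}a_ke^{2\pi ikz}$ with $\|a\|_2=1$ that vanishes at $j\theta$ for all $j\in\mathcal J\setminus\{0\}$. We have $|F|\le\sqrt K$ on $\R$, and $AK\le N$. So it suffices to prove that, if $F$ is rescaled so that $|F|\le1$ on $\R$, then
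\begin{equation}\label{eq:goal}
|F(0)|\le16\pi\lambda\,\Theta^\lambda/\alpha .
\end{equation}

\emph{Step 2: Jensen's formula.} Let $\sin(\pi q/2)\le s<1$ and $b=s/\sqrt{1-s^2}$. Substitute $\tan\pi z=2b\zeta/(1+\zeta^2)$. Then $F$ becomes a rational function of $\zeta$, bounded by $1$ on the unit circle. Its only possible pole in the unit disc has modulus $e^{-\artanh s}$ and order at most $K-1$. A real point $x$ with $0<|x|\le q/2$ corresponds to a point $\zeta$ of modulus $e^{-\mathcal G(x)}$, where
\[
\mathcal G(x)=\arcosh(b\cot\pi|x|).
\]
Jensen's formula gives
\begin{equation}\label{eq:jensen}
\log|F(0)|\le(\beta-1)\artanh s-\sum_{j\in\mathcal J\setminus\{0\}}\mathcal G(j\theta).
\end{equation}

\emph{Step 3: replacing the sum by an integral.} Write $\mathcal G=\mathcal S-\log|\sin\pi x|$, where
\[
\mathcal S(x)=\log\cos\pi x+\log\big(b+\sqrt{b^2-\tan^2\pi x}\big).
\]
The function $\mathcal S$ is concave on $[-q/2,q/2]$, and $\mathcal S(0)=\log2b$. Let $n=\lfloor(\lambda-1)/2\rfloor$. For $\mathcal S$ we use the midpoint inequality. For $\log|\sin\pi x|$ we use the upper bound for the limit in Lemma \ref{lem:smear}, with $X=\{j\theta:|j|\le n\}$, $h=\theta$ and $\xi=0$. Together they give
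\[
\frac1\theta\int_{|x|\le(n+1/2)\theta}\mathcal G\le\sum_{0<|j|\le n}\mathcal G(j\theta)+\log\frac{4b}\theta .
\]
If $\lambda$ is odd, the range of integration is $[-q/2,q/2]$. If $\lambda$ is even, there remain the node $q/2$ and two intervals of length $\theta/2$. Since $\log t\le\arcosh t\le\log2t$ for $t\ge1$, these intervals contribute at most
\[
\mathcal G\Big(\frac{q-\theta}2\Big)\le\mathcal G\Big(\frac q2\Big)+\log\frac{2\tan(\pi q/2)}{\tan(\pi(q-\theta)/2)}\le\mathcal G\Big(\frac q2\Big)+\log8 .
\]
The last step uses $q\ge2\theta$ for the sines and $1-q\ge\theta$ for the cosines. We also have $be^{-\artanh s}\le s$ and $\beta=\alpha/\theta$. So in both cases \eqref{eq:jensen} yields
\begin{equation}\label{eq:almost}
\log|F(0)|\le\log\frac{32s}\theta-\frac1\theta\Big(\int_{-q/2}^{q/2}\mathcal G-\alpha\artanh s\Big).
\end{equation}
Differentiation in $s$ shows that
\[
\mathcal G(x)=\int_{\sin\pi|x|}^s\frac{\cos\pi x}{\sqrt{t^2-\sin^2\pi x}}\,\frac{dt}{1-t^2}.
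\]
By Fubini's theorem, the expression in parentheses in \eqref{eq:almost} equals
\[
\int_0^s\big(H_t(q/2)-\alpha\big)\frac{dt}{1-t^2}.
\]
Let $s$ tend to $s_0=\sin(\pi q/2)/\sin(\pi\alpha/2)$. This integral tends to $J(q,\alpha)$, and $s_0/\theta\le\pi\lambda/(2\alpha)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
(a) Take $S=\lfloor N\lambda/\beta\rfloor$ equally spaced points. This set is regular, and $S>N$ when $N$ is large.

(b) Take $\Omega=\{-j/N\}_{j=1}^n\cup\{(j-\frac12)/N\}_{j=1}^n$. The columns belonging to each half are orthogonal. After conjugation by a diagonal unitary matrix,
\[
\frac1N\Phi_M^*\Phi_M=\begin{bmatrix}I&B\\B^T&I\end{bmatrix},
\qquad B_{jk}=\frac1{N\sin(\pi(j+k-\frac12)/N)}\ge\frac1{\pi(j+k)} .
\]
Hence $\smin^2/N=1-\|B\|_2$. The entries are positive, so $\|B\|_2$ is at least the norm of $[1/(\pi(j+k))]_{j,k=1}^n$. That norm tends to $1$ as $n\to\infty$, because the constant $\pi$ in Hilbert's inequality is best possible.
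\end{proof}

\end{document}
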